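\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Attraction to the critical self-similar solution]{Kinetic-type evolution equations: the domain of attraction of the critical self-similar solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\partial_t\mu_t+\mu_t=Q(\mu_t)$, where $Q$ is a smoothing transformation whose spectral function $F$ is minimal at $\vt$. Buraczewski, Kolesko and Meiners proved that $\mu_t$ has a limit on the scale $t^{-3/(2\vt)}e^{F(\vt)t}$ if $\mu_0$ has a moment of order larger than $\vt$. We show that the exact moment condition is $\int|x|^\vt\log_+|x|\,\mu_0(\dd x)<\infty$. When it fails but all moments of order below $\vt$ are finite, we find the correct scale explicitly, with no regularity assumption on the tails. If the number of weights has finite mean and $\vt\neq1$, this determines the whole domain of attraction of the critical self-similar solutions; at $\vt=1$ it does so under a sign condition. The main tool is a local law of large numbers for the branching random walk that holds uniformly at all large sublinear distances from its minimum.
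\end{abstract}

\maketitle

\section{Introduction}

Let $A=(A_1,A_2,\dots)$ be nonnegative random variables, of which only the first $N<\infty$ can be nonzero. For a law $\mu$ on $\R$, let $Q(\mu)$ be the law of $\sum_jA_jX_j$, where the $X_j$ are i.i.d.\ with law $\mu$ and independent of $A$. We study the equation $\partial_t\mu_t+\mu_t=Q(\mu_t)$. For the Fourier transforms $\phi_t$ of $\mu_t$ it reads
\begin{equation}\label{eq:kin}
\partial_t\phi_t(\xi)+\phi_t(\xi)=\E\Big[\prod_{j}\phi_t(A_j\xi)\Big].
\end{equation}
Put $\Phi(\theta)=\E[\sum_jA_j^\theta]-1$ and $F(\theta)=\Phi(\theta)/\theta$. Throughout, $X$ has law $\mu_0\neq\delta_0$ and $U_t$ has law $\mu_t$.

\subsection{Models and motivation}
Equation \eqref{eq:kin} includes Kac's model of a gas, inelastic Maxwell models and models of wealth exchange; see \cite{BL,BCG,MT}. In general $\mu_t$ collapses or spreads as $t\to\infty$. One wants to know at which rate, with which profile, and how both depend on $\mu_0$.

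For the Fisher--KPP equation these questions were answered by Bramson \cite{Br}. He characterized the initial data attracted to the slowest travelling wave, and those for which the front has the usual logarithmic delay, and he located the front in the other cases. We prove the corresponding results for \eqref{eq:kin}. Here the unknown is complex-valued, so there is no comparison principle, and a general random walk takes the place of Brownian motion.

\subsection{Assumptions, earlier work and results}
We use the following conditions.
\begin{itemize}
\item[(A1)] There is no $r>1$ such that a.s.\ all $A_j$ lie in $r^\Z\cup\{0\}$.
\item[(A2)] For some $\vt\in(0,2]$ we have $\Phi(\vt)<\infty$,
\[
\sigma^2:=\vt^2\,\E\Big[\sum_jA_j^\vt\log^2A_j\Big]<\infty
\quad\text{and}\quad
\vt\,\E\Big[\sum_jA_j^\vt\log A_j\Big]=\Phi(\vt).
\]
\item[(A3)] $\E[\bar A\log_+^2\bar A]<\infty$, where $\bar A=\sum_jA_j^\vt$.
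\item[(A4)] The branching process of Section \ref{sec:brw} does not explode.
\item[(A5)] $\Phi(\theta_0)<\infty$ for some $\theta_0\in(0,\vt)$.
\end{itemize}
Conditions (A1) and (A2) are always in force. Both (A4) and (A5) hold if $\E[N]<\infty$.

Suppose that $\mu_0$ is in the normal domain of attraction of a $\gamma$-stable law. Then $U_t$ lives on the scale $e^{F(\gamma)t}$ if $\gamma<\vt$ \cite{BL,BCG}, and on the scale $t^{-1/(2\vt)}e^{F(\vt)t}$ if $\gamma=\vt$ \cite{BBM}. Buraczewski, Kolesko and Meiners \cite{BKM} obtained convergence on the scale $t^{-3/(2\vt)}e^{F(\vt)t}$ when $\E|X|^\gamma<\infty$ for some $\gamma\in(\vt,2]$, with $X$ centered if $\gamma>1$. They assume (A2), (A3) and a stronger form of (A1), which excludes, for instance, every deterministic pair $(A_1,A_2)$.

The closest later work concerns the extremes of a branching random walk whose last generation is perturbed by i.i.d.\ variables \cite{GM,Ko}. In our notation, Ghosh and Mallein \cite{GM} treat tails $\Prob(|X|>x)=x^{-\vt}L(\log x)$ with $L$ constant or regularly varying of index $\alpha\in(-2,0)$, and tails $O(x^{-\gamma})$ with $\gamma>\vt$. They predict an extension to $\alpha\geq0$ and a transition at $\alpha=-2$. For $U_t$, both predictions are special cases of the results below.

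We describe the tails of $\mu_0$ by the measures
\[
\nu_\pm(\dd y)=e^y\,\Prob(\vt\log|X|\in\dd y,\ \pm X>0),\qquad\nu=\nu_++\nu_-.
\]
Let $B(y)=\E[X^\vt;\,|X|^\vt\le e^y]$ if $\vt\in\{1,2\}$, and $B=0$ otherwise. Put $\bar\nu(\dd y)=\nu(\dd y)+|B(y)|\,\dd y$. We call $\mu_0$ \emph{light} if
\[
\int_0^\infty y\,\bar\nu(\dd y)<\infty,
\]
and \emph{heavy} otherwise. For $\vt\notin\{1,2\}$, light means exactly $\E[|X|^\vt\log_+|X|]<\infty$. For $\vt=1$ it also requires $\int_0^\infty y|B(y)|\,\dd y<\infty$, which holds if $X$ is symmetric, or centered with $\E[|X|\log_+^2|X|]<\infty$. For $\vt=2$ all laws are heavy.

Below, $D\geq0$ is the limit of the derivative martingale (Section \ref{sec:brw}). By a \emph{critical profile} we mean the law of $D^{1/\vt}Y$, where $Y$ is strictly $\vt$-stable, independent of $D$, and not identically zero. Started from such a law, the solution is self-similar with rate $e^{F(\vt)t}$.

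\begin{theorem}\label{thm:light}
Let $\vt<2$ and $Z_t=t^{3/(2\vt)}e^{-F(\vt)t}U_t$.
\begin{itemize}
\item[(a)] Assume (A3). If $\mu_0$ is light, and centered in case $\vt>1$, then $Z_t$ converges in law to a critical profile with nonconstant $Y$.
\item[(b)] Assume (A3). If $\E[|X|^\vt\log_+|X|]=\infty$, then $(Z_t)$ is not tight.
\item[(c)] If $\mu_0$ is as in (a) but (A3) fails, then $Z_t\to0$ in probability.
\end{itemize}
\end{theorem}

Part (a) contains the convergence theorem of \cite{BKM}. To treat heavy laws, define for $a>0$ and signed measures $\rho$ with $|\rho|\le\bar\nu$
\[
\Lambda_{t,a}(\rho)=\frac{\sqrt{2/\pi}}{\sigma^3t^{3/2}}\int_0^\infty y\,\min_{\theta_0\le\theta\le\vt}\Big\{e^{t\Phi(\theta)}\big(e^{y/\vt}/a\big)^\theta\Big\}\,e^{-y}\rho(\dd y).
\]
If $\mu_0$ is heavy and $\E|X|^p<\infty$ for all $p<\vt$, then $a\mapsto\Lambda_{t,a}(\bar\nu)$ decreases continuously and strictly from $\infty$ to $0$. Let $a_t$ solve $\Lambda_{t,a_t}(\bar\nu)=1$, and write $\Lambda_t=\Lambda_{t,a_t}$. For $\vt\notin\{1,2\}$ the equation for $a_t$ is
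\[
\E\Big[\log_+(|X|^\vt)\min_{\theta_0\le\theta\le\vt}e^{t\Phi(\theta)}|X/a_t|^\theta\Big]=\sqrt{\pi/2}\;\sigma^3t^{3/2}.
\]

\begin{theorem}\label{thm:heavy}
Assume (A3) and (A5). Let $\mu_0$ be heavy, centered if $\vt>1$, and let $\E|X|^p<\infty$ for all $p<\vt$. Then $a_t=e^{F(\vt)t+o(t)}$, $t^{3/(2\vt)}e^{-F(\vt)t}a_t\to\infty$, and
\[
\phi_t(\xi/a_t)-\E\big[e^{-D\psi_t(\xi)}\big]\to0\qquad\text{for every }\xi\in\R.
\]
Here, for $\vt\notin\{1,2\}$,
\[
\psi_t(\xi)=\Gamma(1-\vt)|\xi|^\vt\big(\cos\tfrac{\pi\vt}2-\ii\beta_t\operatorname{sgn}(\xi)\sin\tfrac{\pi\vt}2\big),\qquad\beta_t=\Lambda_t(\nu_+-\nu_-).
\]
For $\vt=1$, $\psi_t(\xi)=\frac\pi2\Lambda_t(\nu)|\xi|-\ii\beta_t\xi$ with $\beta_t=\Lambda_t(B(y)\,\dd y)$. For $\vt=2$, $\psi_t(\xi)=\xi^2/2$, and we set $\beta_t=0$.
\end{theorem}

\begin{corollary}\label{cor:doa}
Assume (A3)--(A5). If $\vt=1$, assume also that $B(y)$ does not change sign for large $y$. There are constants $c_t>0$ such that $U_t/c_t$ converges in law to a critical profile if and only if
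\begin{itemize}
\item[(i)] $\E|X|^p<\infty$ for all $p<\vt$, and $\E[X]=0$ in case $\vt>1$; and
\item[(ii)] $\mu_0$ is light or $\beta_t$ converges.
\end{itemize}
If $X$ is symmetric, or if $\vt\le1$ and $X\geq0$, then (i) alone is necessary and sufficient.
\end{corollary}

\begin{corollary}\label{cor:rv}
In Theorem \ref{thm:heavy}, suppose that $\Upsilon(y)=\int_0^ys\,\bar\nu(\dd s)$ is regularly varying with index $\varrho\geq0$. Then
\[
a_t^\vt\sim\sqrt{2/\pi}\;\sigma^{-3}\,\Gamma(1+\varrho/2)\,\Upsilon(\sigma\sqrt{2t})\;t^{-3/2}e^{t\Phi(\vt)}.
\]
\end{corollary}

For example, let $\vt\notin\{1,2\}$ and $\Prob(|X|>x)\sim cx^{-\vt}(\log x)^\alpha$. The $\vt$-th power of the scale of $e^{-F(\vt)t}U_t$ is then of order $t^{(\alpha-1)/2}$ for $\alpha>-2$, $t^{-3/2}\log t$ for $\alpha=-2$, and $t^{-3/2}$ for $\alpha<-2$.

Two cases remain open. If $\vt=1$ and $B$ keeps changing sign, Theorem \ref{thm:heavy} holds but we do not exclude $\psi_t\to0$, in which case it does not identify the scale. Without (A5), we obtain no limit theorem for heavy laws.

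\subsection{The underlying branching random walk}\label{sec:brw}
Start with one particle of weight $1$. After a standard exponential lifetime, a particle is replaced by children whose weights are its own weight multiplied by the nonzero entries of an independent copy of $A$. Let $\I_t$ be the set of particles alive at time $t$, and $e^{-S(u)}$ the weight of $u$. With independent copies $X_u$ of $X$, put
\[
U_t=\sum_{u\in\I_t}e^{-S(u)}X_u .
\]
The series converges a.s.\ under (A4), and also if $|1-\phi_0(\xi)|\le C|\xi|^\theta$ for some $\theta$ with $\Phi(\theta)<\infty$. By \eqref{eq:g} below, the latter holds in Theorem \ref{thm:light}(a),(c) and in Theorem \ref{thm:heavy}; in Theorem \ref{thm:light}(b) we assume that the series converges. The laws of $U_t$ then solve \eqref{eq:kin}, and under (A4) there is no other solution; see \cite{BBM} and the proof of \cite[Proposition 1.4]{BKM}. This is the solution we mean.

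Put $V_t(u)=\vt S(u)+t\Phi(\vt)$. The many-to-one formula states that
\[
\E\Big[\sum_{u\in\I_t}e^{-V_t(u)}f(V_s(u),s\le t)\Big]=\E[f(\eta_s,s\le t)],
\]
where $V_s(u)$ refers to the ancestor at time $s$. Here $\eta$ is a compound Poisson process with drift. It is centered, and $\eta_1$ has variance $\sigma^2$ and is non-lattice by (A1). Under (A5), for $0\le\lambda\le\lambda_0:=1-\theta_0/\vt$,
\[
\kappa(\lambda):=\log\E[e^{\lambda\eta_1}]=\Phi((1-\lambda)\vt)-(1-\lambda)\Phi(\vt),
\]
and $\kappa(\lambda)\sim\sigma^2\lambda^2/2$, $\kappa'(\lambda)\sim\sigma^2\lambda$ as $\lambda\downarrow0$.

Let $W_t=\sum_{u\in\I_t}e^{-V_t(u)}$ and $D_t=\sum_{u\in\I_t}V_t(u)e^{-V_t(u)}$. Almost surely $W_t\to0$, $\min_uV_t(u)\to\infty$ and $D_t\to D\geq0$, and
\begin{equation}\label{eq:fix}
D=\sum_{u\in\I_r}e^{-V_r(u)}D^{(u)}
\end{equation}
with i.i.d.\ copies $D^{(u)}$ of $D$ independent of the process up to time $r$ \cite{BK,MS,Shi}. By \cite[Theorem 2.1]{MS}, $\Prob(D>0)>0$ if and only if (A3) holds and $\E[\tilde A\log_+\tilde A]<\infty$, where $\tilde A=\sum_jA_j^\vt\log_+(1/A_j)$. The second condition follows from the first. Indeed, considering $b\le a^2$ and $b>a^2$ separately gives
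\begin{equation}\label{eq:ab}
a\log_+^2b\le C(a\log_+^2a+b),\qquad a,b\geq0,
\end{equation}
and Cauchy--Schwarz gives $\tilde A\log_+\tilde A\le\sum_jA_j^\vt\log^2A_j+\bar A\log_+^2\tilde A$. By Chen's criterion \cite{Ch} for nontriviality of $D$ in discrete time, (A3) therefore implies
\begin{equation}\label{eq:skel}
\E[W_1\log_+^2W_1]+\E[\tilde W_1\log_+\tilde W_1]<\infty,\qquad\tilde W_1=\sum_{u\in\I_1}V_1(u)_+e^{-V_1(u)};
\end{equation}
see also \cite[Proposition 3.1]{BKM}.

\section{Reduction to a local law of large numbers}\label{sec:red}

In this section we state two results on the random measure
\[
\W_t=\sum_{u\in\I_t}e^{-V_t(u)}\delta_{V_t(u)}
\]
and deduce the theorems from them. They are proved in Section \ref{sec:lln}. Let $b_t=\frac32\log(1+t)$, and for $L\geq0$ let
\[
\G_t^L=\big\{V_{t-j}(u)\geq b_t-b_j-L\text{ for all }u\in\I_{t-j}\text{ and }j=0,\dots,\lfloor t\rfloor\big\}.
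\]
Barriers of this kind are standard in the study of the minimum \cite{Ai,Ma}.

\begin{lemma}\label{lem:good}
For $t\geq1$, $L\geq0$ and $y\in\R$, we have $1-\Prob(\G_t^L)\le C(1+L)e^{-L}$ and
\[
\E\big[\W_t([y,y+1]);\G_t^L\big]\le C(1+L)\big(1+(y-b_t+L)_+\big)t^{-3/2}.
\]
\end{lemma}

Under (A5), put
\[
p_t(y)=(2\pi\sigma^2t)^{-1/2}\min_{0\le\lambda\le\lambda_0}e^{t\kappa(\lambda)-\lambda y}.
\]
Otherwise let $p_t$ be the centered normal density with variance $\sigma^2t$. The two definitions are asymptotically equivalent for $0\le y=O(\sqrt t)$. Set
\[
q_t(y)=\frac{2(y-b_t)}{\sigma^2t}\,p_t(y).
\]
A \emph{kernel} is an a.e.\ continuous function $\chi:\R\to\mathbb C$ with $|\chi(v)|\le Ce^{-\delta|v|}$ for some $\delta>0$.

\begin{proposition}\label{prop:lln}
Assume (A3). Let $J_t$ be intervals with $\inf J_t-b_t\to\infty$. Suppose that $\sup J_t=O(\sqrt t)$, or that (A5) holds and $\sup J_t=o(t)$. Then, for every kernel $\chi$ and every $L$,
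\[
\sup_{y\in J_t}\E\bigg[\Big|\frac{\W_t(\chi(\cdot-y))}{q_t(y)}-D\int\chi\Big|;\ \G_t^L\cap\Big\{\sup_{r\geq L}|D_r|\le L\Big\}\bigg]\to0.
\]
\end{proposition}

For branching Brownian motion, a law of large numbers at sublinear distances from the tip is due to Flath \cite{Fl}. For branching random walks, the scale $\sqrt t$ is treated in \cite{AS,Mad16}. What we need is a local statement that is uniform in $L^1$, because it can be integrated against arbitrary measures. The event in the proposition has probability close to $1$ for large $L$. Hence, for signed measures $\rho_t$ on $J_t$ with $\int q_t\,\dd|\rho_t|$ bounded,
\begin{equation}\label{eq:int}
\int\W_t(\chi(\cdot-y))\,\rho_t(\dd y)-D\int\chi\int q_t\,\dd\rho_t\to0\quad\text{in probability.}
\end{equation}

\subsection{The Fourier transform as a convolution}
It suffices to consider $\xi>0$. Let $g(y)=e^y(1-\phi_0(e^{-y/\vt}))$. If $a^\vt=e^{t\Phi(\vt)+m}$, then
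\begin{equation}\label{eq:prod}
\phi_t(\xi/a)=\E\prod_{u\in\I_t}(1-w_u),\qquad w_u=e^{-y_u}g(y_u),\quad y_u=V_t(u)+m-\vt\log\xi,
\end{equation}
and $|1-w_u|\le1$. Define
\[
\omega(x)=1-e^{\ii x}+\begin{cases}0,&\vt<1,\\ \ii x\1_{\{|x|\le1\}},&\vt=1,\\ \ii x,&1<\vt<2,\\ \ii x-\frac12x^2\1_{\{|x|\le1\}},&\vt=2.\end{cases}
\]
Then $\chi_\pm(v)=e^v\omega(\pm e^{-v/\vt})$ and $\chi_0(v)=e^{-v}\1_{\{v\geq0\}}$ are kernels. If $X$ is centered in case $\vt>1$, we have
\begin{equation}\label{eq:g}
g=\chi_+*\nu_++\chi_-*\nu_-+c_\vt B,\qquad B=\chi_0*(\dd B+B\,\dd y),
\end{equation}
with $c_1=-\ii$ and $c_2=\frac12$. Here $\dd B=\nu_+-\nu_-$ for $\vt=1$, and $\dd B=\nu$ for $\vt=2$. Thus $g$ is a finite sum of convolutions of kernels with measures dominated by $\bar\nu$, and $\bar\nu((-\infty,0])<\infty$. Moreover, $\int\chi_\pm=\vt\int_0^\infty\omega(\pm x)x^{-\vt-1}\dd x$. This equals $\Gamma(1-\vt)e^{\mp\ii\pi\vt/2}$ for $\vt\notin\{1,2\}$, and $\frac\pi2\pm\ii c$ with a real constant $c$ for $\vt=1$.

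For lower bounds, let $X^s$ be the difference of two independent copies of $X$. Put $\Sigma_t(a)=\sum_{u\in\I_t}G^s(ae^{S(u)})$, where $G^s(x)=\Prob(|X^s|>x)$. Symmetrization and L\'evy's inequality for the largest summand, applied conditionally on the branching process, give
\begin{equation}\label{eq:levy}
4\,\Prob(|U_t|>a/2)\geq\E\big[1-e^{-\Sigma_t(a)}\big].
\end{equation}

\subsection{Light initial laws}

\begin{proof}[Proof of Theorem \ref{thm:light}]
Let $\mu_0$ be as in (a), and put $\hat\phi_t(\xi)=\phi_t(\xi e^{b_t/\vt-F(\vt)t})$. This corresponds to $m=-b_t$ in \eqref{eq:prod}. By \eqref{eq:g}, the numbers $g_j=\sup_{[j,j+1]}|g|$ satisfy $\sum_{j\in\Z}(1+j_+)g_j<\infty$. For $\xi=e^{-x/\vt}$ and integer $M$, Lemma \ref{lem:good} gives
\begin{equation}\label{eq:tail}
\E\Big[\sum_u|w_u|\1_{\{y_u\geq M\}};\G_t^L\Big]\le C(1+L)e^{-x}\sum_{j\geq M}\big(1+(j+L-x)_+\big)g_j.
\end{equation}
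On $\G_t^x$ all $y_u$ are nonnegative. Taking $L=x$ and $M=0$ when $x\geq0$, we obtain
\begin{equation}\label{eq:apriori}
|1-\hat\phi_t(e^{-x/\vt})|\le C(1+x_+)e^{-x},\qquad x\in\R,\ t\geq1.
\end{equation}
The branching property yields
\begin{equation}\label{eq:branch}
\hat\phi_{t+r}\big(\xi e^{(b_t-b_{t+r})/\vt}\big)=\E\prod_{u\in\I_r}\hat\phi_t(\xi e^{-V_r(u)/\vt}).
\end{equation}
So far (A3) has not been used.

(c) By \eqref{eq:apriori} and \eqref{eq:branch}, for every $r$,
\[
\limsup_{t\to\infty}|1-\hat\phi_t(\xi)|\le\E\Big[2\wedge C_\xi\sum_{u\in\I_r}(1+|V_r(u)|)e^{-V_r(u)}\Big].
\]
As $r\to\infty$ the sum tends to $D$, which is $0$ if (A3) fails.

(a) As in \cite{BKM}, we use Madaule's theorem \cite[Theorem 1.1]{Mad17}, which applies by (A1), (A2) and \eqref{eq:skel}. It states that, along the integers, $\sum_{u\in\I_n}\delta_{V_n(u)-b_n}$ converges in law, in the vague topology, to $\sum_{i,j}\delta_{x_i+d_{ij}}$. Given $D$, the $x_i$ form a Poisson process with intensity $c_*De^x\dd x$, where $c_*>0$. The $(d_{ij})_j$ are independent copies of a point process $(d_j)_j$ with minimum $0$.

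On $\G_n^L$ there is no point below $-L$. By \eqref{eq:tail}, the points above $M$ contribute little to $\sum_u|w_u|$ when $M$ is large, uniformly in $n$. Consequently $\sum_{i,j}|1-\phi_0(\xi e^{-(x_i+d_{ij})/\vt})|<\infty$ a.s., and
\[
\hat\phi_n(\xi)\to\phi_\infty(\xi):=\E\prod_{i,j}\phi_0(\xi e^{-(x_i+d_{ij})/\vt}).
\]
Since $\Prob(D>0)>0$, Campbell's theorem shows that
\[
\psi(\xi)=c_*\int_\R e^x\,\E\Big[1-\prod_j\phi_0(\xi e^{-(x+d_j)/\vt})\Big]\dd x
\]
converges absolutely and that $\phi_\infty=\E[e^{-D\psi}]$. We have $\psi(s\xi)=s^\vt\psi(\xi)$ for $s>0$, and $\psi$ is a limit of compound Poisson exponents. So $e^{-\psi}$ is the characteristic function of a strictly $\vt$-stable $Y$. If $\operatorname{Re}\psi(1)=0$, then the product inside the integral equals $1$ a.s.\ for a.e.\ $x$. This means $\sum_je^{-d_j/\vt}X_j=0$ a.s., which forces $X=0$. Hence $Y$ is not constant.

To pass to real times, use \eqref{eq:branch} with $t=n$ and $r\in[0,1]$. By \eqref{eq:fix}, replacing $\hat\phi_n$ by $\phi_\infty$ on the right gives $\phi_\infty(\xi)$. The error is at most $\E[e^{\eta_r}|\hat\phi_n-\phi_\infty|(\xi e^{-\eta_r/\vt})]$. This tends to $0$ uniformly in $r\le1$, by \eqref{eq:apriori} and the locally uniform convergence of $\hat\phi_n$.

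(b) Fix $M>0$. Let $\nu^s$ be the measure $\nu$ associated with $X^s/M$, so that $\int_0^\infty y\,\nu^s(\dd y)=\infty$. With the kernel $\chi(v)=e^v\1_{\{v<0\}}$,
\[
\Sigma_t\big(Me^{F(\vt)t-b_t/\vt}\big)=e^{b_t}\int\W_t(\chi(\cdot-b_t-y))\,\nu^s(\dd y).
\]
Choose $y_t\to\infty$ so slowly that $\int_{y_t}^{\sqrt t}y\,\nu^s(\dd y)\to\infty$. On this range $e^{b_t}q_t(b_t+y)\geq cy$. By \eqref{eq:int}, applied after normalization, $\Sigma_t\to\infty$ in probability on $\{D>0\}$. Since $M$ is arbitrary, \eqref{eq:levy} rules out tightness.
\end{proof}

\subsection{Heavy initial laws}
Assume the hypotheses of Theorem \ref{thm:heavy}. They imply $\int_0^\infty e^{-\eps y}\bar\nu(\dd y)<\infty$ for all $\eps>0$. Substituting $\theta=(1-\lambda)\vt$ and $a^\vt=e^{t\Phi(\vt)+m}$ gives
\begin{equation}\label{eq:Lambda}
\Lambda_{t,a}(\rho)=\frac{2e^{-m}}{\sigma^2t}\int_0^\infty y\,p_t(y-m)\,\rho(\dd y).
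\end{equation}
Let $m_t$ correspond to $a_t$, and put $\ell_t=m_t+b_t$.

\begin{lemma}\label{lem:transfer}
We have $\ell_t\to\infty$ and $\ell_t=o(t)$. For every kernel $\chi$ and every $\rho$ with $|\rho|\le\bar\nu$,
\[
e^{-m_t}\W_t\big((\chi*\rho)(\cdot+m_t)\big)-D\Lambda_t(\rho)\int\chi\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
If $m=\ell-b_t$ with $\ell$ fixed, then \eqref{eq:Lambda} with $\rho=\bar\nu$ tends to $\infty$ by Fatou's lemma, because $\mu_0$ is heavy. Thus $\ell_t\to\infty$. For each $\lambda\in(0,\lambda_0]$ we have $1=\Lambda_t(\bar\nu)\le C_\lambda e^{t\kappa(\lambda)-(1-\lambda)m_t}$. Letting $\lambda\downarrow0$ shows that $\ell_t=o(t)$.

The first term in the lemma equals $e^{-m_t}\int\W_t(\chi(\cdot+m_t-y))\rho(\dd y)$. We split this integral and \eqref{eq:Lambda} into three ranges. For fixed $M$, the range $y\le M\ell_t$ contributes at most
\[
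C_Le^{-\ell_t}\int_{-\infty}^{M\ell_t}(1+y_+)\,\bar\nu(\dd y)=e^{-\ell_t+o(\ell_t)}\to0
\]
to \eqref{eq:Lambda}. By Lemma \ref{lem:good}, the same bound holds for its contribution to the $L^1$ norm of the first term on $\G_t^L$. For fixed $\eps>0$ and small $\lambda>0$ we use $|\chi(v)|\le Ce^{\lambda v}$ and the many-to-one formula. The range $y\geq\eps t$ then contributes to both quantities at most
\[
Ce^{t\kappa(\lambda)-(1-\lambda)m_t}\int_{\eps t}^\infty ye^{-\lambda y}\,\bar\nu(\dd y)\le C_\lambda\,t^{3/2}e^{t\kappa(\lambda)-\lambda\eps t/2}\to0.
\]
These conclusions persist for some $M_t\to\infty$ and $\eps_t\to0$. On $[M_t\ell_t,\eps_tt]$ we have, uniformly,
\[
q_t(y-m_t)=\frac{2(y-\ell_t)}{\sigma^2t}p_t(y-m_t)\sim\frac{2y}{\sigma^2t}p_t(y-m_t).
\]
Now apply \eqref{eq:int} with $J_t=[M_t\ell_t,\eps_tt]-m_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
The assertions on $a_t$ are contained in Lemma \ref{lem:transfer}. If $\vt\in\{1,2\}$, then
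\[
B(\cdot+1)-B=\1_{[-1,0)}*\dd B=(\chi_0(\cdot+1)-\chi_0)*(\dd B+B\,\dd y).
\]
The last kernel has integral zero. Applying Lemma \ref{lem:transfer} to both representations, we find
\begin{equation}\label{eq:dB}
\Lambda_t(\dd B)\to0.
\end{equation}
For $\vt=2$ this says that $\Lambda_t(\nu)\to0$ and $\Lambda_t(B\,\dd y)\to1$.

Take $m=m_t$ in \eqref{eq:prod}. Then $\sum_uw_u=\xi^\vt e^{-m_t}\W_t(g(\cdot+m_t-\vt\log\xi))$. By \eqref{eq:g}, \eqref{eq:dB} and Lemma \ref{lem:transfer} for the shifted kernels, $\sum_uw_u-D\psi_t(\xi)\to0$ in probability in all cases. The same lemma, applied to absolute values, shows that $\sum_u|w_u|$ is tight. On $\G_t^L$ we have $y_u\geq\ell_t-L-\vt\log\xi\to\infty$, so $\max_u|w_u|\to0$ in probability. Therefore $\prod_u(1-w_u)-e^{-D\psi_t(\xi)}\to0$ in probability. Both terms have modulus at most $1$, and we may take expectations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:doa}]
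Assume (i). Light laws are covered by Theorem \ref{thm:light}, so let $\mu_0$ be heavy. If $\vt=1$, the sign condition gives $\Lambda_t(\nu)=1-|\beta_t|+o(1)$, since bounded ranges of $y$ are negligible in $\Lambda_t$. In every case, along a sequence on which $\beta_t\to\beta$, the variables $U_t/a_t$ converge to a critical profile $D^{1/\vt}Y_\beta$. Hence (ii) is sufficient.

If $U_t/c_t$ converges to a critical profile, then by convergence of types these subsequential limits agree up to positive scale factors. For $\vt<2$, the probability $\Prob(Y_\beta>0)$ is strictly monotone in $\beta$. It equals $\frac12+\frac1{\pi\vt}\arctan(\beta\tan\frac{\pi\vt}2)$ for $\vt\neq1$, and $Y_\beta$ is a Cauchy variable with location $\beta$ and scale $\frac\pi2(1-|\beta|)$ for $\vt=1$. So, given (i), condition (ii) is necessary. For symmetric $X$ we have $\beta_t=0$. For $X\geq0$ and $\vt\le1$ we have $\beta_t\to1$, using \eqref{eq:dB} if $\vt=1$.

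It remains to show that $U_t/c_t\to Z$ in law, with $Z$ a critical profile, implies (i). By (A4), $\I_1$ is finite. The branching property and \eqref{eq:fix} give $U_{n+1}/c_n\to e^{F(\vt)}Z$ in law, whence $c_{n+1}/c_n\to e^{F(\vt)}$. Thus $c_n^\vt=e^{n\Phi(\vt)+m_n'}$ with $m_n'=o(n)$. If $\sqrt n\le y=o(n)$, then $q_n(y)=e^{-o(y)}$, and Proposition \ref{prop:lln} gives
\begin{equation}\label{eq:count}
\#\{u\in\I_n:y\le V_n(u)<y+1\}\geq e^{y-o(y)}\big(D+o_\Prob(1)\big).
\end{equation}

Suppose that $\E|X|^p=\infty$ for some $p<\vt$. Then there are $\gamma<1$ and $y_k\to\infty$ with $G^s(e^{y_k/\vt})\geq e^{-\gamma y_k}$. Choose a nondecreasing sequence $s_n=o(n)$ with $|m_n'|+\sqrt n=o(s_n)$, and let $n=n_k$ satisfy $s_n\le y_k<s_{n+1}$. For fixed $M$, apply \eqref{eq:count} with $y=y_k-m_n'-\vt\log M-1\sim y_k$. It yields
\[
\Sigma_n(Mc_n)\geq e^{(1-\gamma-o(1))y_k}\big(D+o_\Prob(1)\big).
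\]
By \eqref{eq:levy}, this contradicts the tightness of $U_n/c_n$.

Finally, suppose that $\vt>1$ and $\E[X]\neq0$. Apply the two theorems to $X-\E[X]$, unless this is zero, and subtract from $U_n$. We find that $e^{-m_n''}\sum_ue^{-V_n(u)/\vt}$ is tight for some $m_n''=o(n)$. This contradicts \eqref{eq:count} for $|m_n''|+\sqrt n\ll y\ll n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rv}]
Let $m=O(\log t)$. Then $\sqrt{2\pi\sigma^2t}\,p_t(y-m)=e^{-y^2/(2\sigma^2t)}+o(1)$ uniformly for $0\le y=O(\sqrt t)$. Choosing $\lambda=t^{-1/2}$ bounds the left side by $Ce^{-y/\sqrt t}$ for all $y\geq0$. By Potter's bounds and Karamata's Abelian theorem \cite{BGT},
\[
\Lambda_{t,a}(\bar\nu)\sim\sqrt{2/\pi}\,\sigma^{-3}t^{-3/2}e^{-m}\,\Gamma(1+\varrho/2)\,\Upsilon(\sigma\sqrt{2t}).
\]
The claim follows by monotonicity in $m$.
\end{proof}

\section{Proof of the local law of large numbers}\label{sec:lln}

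We condition on an early time, compute a first moment above the barrier, and bound a truncated second moment along a spine. This is the scheme used for the Seneta--Heyde norming in \cite{AS,BM}. The additional work lies in making the estimates local and uniform, from the edge of the population up to moderate deviations.

\subsection{Estimates for the associated random walk}
In this subsection $\eta$ is observed at integer times. For $x\geq0$ let $\tau_x=\min\{i:x+\eta_i<0\}$ and $R(x)=\E[-\eta_{\tau_x}]$. We use the following known facts. By renewal theory and optional stopping, $R(x)\sim x$ as $x\to\infty$, and $\E[x+\eta_n;\tau_x>n]\le R(x)$. For fixed $x$, by \cite{Koz},
\begin{equation}\label{eq:koz}
\Prob(\tau_x>n)\sim R(x)\sqrt{2/(\pi\sigma^2n)}.
\end{equation}
Stone's local limit theorem \cite{St} implies $\Prob(\eta_n\in[y,y+1])\le C(1+n)^{-1/2}$. Finally, let $p_n^\dagger$ be the transition density of Brownian motion with variance $\sigma^2$ killed at $0$. Doney's local estimates \cite{Do}, in the non-lattice case with finite variance, state that for fixed $h>0$
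\begin{equation}\label{eq:doney}
\Prob(\tau_x>n,\ x+\eta_n\in[z,z+h))\sim h\,p_n^\dagger(R(x),z)
\end{equation}
whenever $n,z\to\infty$ with $x,z=O(\sqrt n)$.

Call a sequence $(f_i)$ a \emph{barrier} if $f_0=0$ and $|f_i-f_j|\le b_{|i-j|}$. This class is stable under shifts and time reversal. It contains $0$, $-b_i$ and $b_n-b_{n-i}$. Bounds of the following type are well known (see \cite{AS,Ma}); we include a proof.

\begin{lemma}\label{lem:ballot}
Let $f$ be a barrier, $H_i=x\pm\eta_i-f_i$ and $T=\min\{i:H_i<0\}$. Write $\langle x\rangle_n=(1+x)\wedge\sqrt{1+n}$. Uniformly in $f$ and $x,z\geq0$,
\begin{gather}
\Prob(T>n)\le C(1+x)(1+n)^{-1/2},\qquad\Prob(T=n)\le C(1+x)(1+n)^{-3/2},\label{eq:b1}\\
\Prob(T>n,\ H_n\in[z,z+1])\le C\langle x\rangle_n\langle z\rangle_n(1+n)^{-3/2}.\label{eq:b2}
\end{gather}
For $K\geq1$, let $G(x,K)$ be the supremum of $\sum_n\Prob(T>n,H_n\le K)$ over barriers and signs. Then $G(x,K)\le C(1+x)K$, and $G(x,K)=o(x)$ as $x\to\infty$ for fixed $K$.
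\end{lemma}

\begin{proof}
For the first bound we may take $f_i=-b_i$. Let $T_k$ and $-\zeta_k$ be the strict descending ladder epochs and heights of $\pm\eta$, and let $k_*=\min\{k:\zeta_k>x+b_{T_k}\}$. Then $T\le T_{k_*}$. By \eqref{eq:koz}, $\E[T_1\wedge n]\le C\sqrt n$, so $\Prob(T_k>n)\le Ck/\sqrt n$. For small $c>0$ and $k\geq x/c$,
\[
\Prob(k_*>k)\le\Prob(\zeta_k\le2ck)+\Prob(b_{T_k}>ck),
\]
and both terms decay exponentially in $k$. Hence $\E[k_*]\le C(1+x)$. Markov's inequality and Wald's identity, applied to the increments of $(T_k)$ truncated at $n$, give $\Prob(T>n)\le\E[k_*]\E[T_1\wedge n]/n$. This is the first bound.

For \eqref{eq:b2}, apply it to the first third of the path and to the reversed last third, and use the local bound on the middle third. The second bound in \eqref{eq:b1} follows from \eqref{eq:b2} at time $n-1$, because $\sum_{z\in\mathbb N_0}(1+z)\Prob(|\eta_1|>z-2)<\infty$. Finally, for $J\geq1$,
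\[
G(x,K)\le C\min\{J,(1+x)\sqrt J\}+C(1+x)K^2J^{-1/2}.
\]
Take $J=K^2$ and $J=\sqrt x$, respectively.
\end{proof}

For the barrier $f_i=b_n-b_{n-i}$ and the plus sign, define
\[
\cE=\{H_i\geq0\text{ for all }i\le n,\ H_n\in I\},\qquad\pi_n(x,I)=\Prob(\cE).
\]
Since $f_{i+j}-f_i=b_{n-i}-b_{n-i-j}$, the conditional probability of completing $\cE$ after time $i$ is $\pi_{n-i}(H_i,I)$. We attach marks $K_i$ to the steps, such that the pairs $(\eta_i-\eta_{i-1},K_i)$ are i.i.d., $K_1\geq1+|\eta_1|$ and $\E[K_1^2]<\infty$. Call step $i$ \emph{bad} if $H_{i-1}\le K_i$; in this case $H_i\le2K_i$. Let $\pi_n^*(x,I)$ be the probability that $\cE$ occurs and one of the first $n$ steps is bad.

Fix $h\in(0,1]$. Put $I=[z,z+h)$ and $q=q_n(z+b_n)$, and let $n,z\to\infty$ in one of two ways.
\begin{itemize}
\item[(I)] $z=O(\sqrt n)$. Then $q\asymp zn^{-3/2}$, and we set $\lambda=0$.
\item[(II)] (A5) holds and $\sqrt n\ll z\ll n$. We define $\lambda$ by $n\kappa'(\lambda)=z+b_n$. Then $\lambda\sim z/(\sigma^2n)$, so $\lambda\to0$ and $\lambda\sqrt n\to\infty$. Moreover,
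\begin{equation}\label{eq:qII}
q\sim\frac{2\lambda}{\sqrt{2\pi\sigma^2n}}\,e^{n\kappa(\lambda)-\lambda(z+b_n)}.
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:walk}
In both cases the following hold.
\begin{itemize}
\item[(i)] For large $n$ and all $0\le j\le n$, $x\geq0$, $v\in\R$,
\[
\pi_j(x,I+v)\le Cq\,e^{b_n-b_j}(1+x)(1+|v|)e^{\lambda(x+|v|)}.
\]
\item[(ii)] There is a bounded function $\eps$, with $\eps(x)\to0$ as $x\to\infty$, such that for every $M$, all large $n$ and all $x\in[0,M]$,
\[
|\pi_n(x,I)/q-hx|+\pi_n^*(x,I)/q\le(1+x)\eps(x).
\]
\end{itemize}
The constant $C$ and the function $\eps$ depend on the sequence $(n,z)$ only through a bound on $z/\sqrt n$ in case (I).
\end{lemma}

\begin{proof}
Besides (i), we shall prove that, for fixed $x\geq2$,
\begin{equation}\label{eq:first}
hR(x-2)\le\liminf\pi_n(x,I)/q\le\limsup\pi_n(x,I)/q\le hR(x),
\end{equation}
and that, locally uniformly in $x\geq0$,
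\begin{equation}\label{eq:bad}
\pi_n^*(x,I)/q\le C\,\E[K_1G(x,3K_1)]+o(1).
\end{equation}
These imply (ii). Indeed, $\pi_n(x,I)\le\pi_n(x+v,I+v)$ for $v\geq0$, and bounded shifts of $z$ change $q$ by a factor $1+o(1)$. So \eqref{eq:first} for integer $x$ gives the required local uniformity. The expectation in \eqref{eq:bad} is at most $C(1+x)$, and is $o(x)$ by Lemma \ref{lem:ballot} and dominated convergence.

Let $m=\lfloor n/2\rfloor$. Note that $0\le f_i\le2$ for $i\le m$, and that $f_i\le b_n$ for all $i$.

\smallskip\noindent\emph{Case (I).}
Assertion (i) follows from \eqref{eq:b2}. For $x'\in\{x-2,x\}$ let
\[
\cE(x')=\{\tau_{x'}>m,\ x+\eta_i\geq b_n\text{ for }m\le i\le n,\ H_n\in I\}.
\]
Condition on $\eta_m$. On the range $\delta\sqrt n\le\eta_m\le\sqrt n/\delta$, apply \eqref{eq:doney} to both halves of the path; the shift $b_n=o(\sqrt n)$ is negligible there. The range $\eta_m<\delta\sqrt n$ contributes $O(\delta^3zn^{-3/2})$ by \eqref{eq:b2}. The range $\eta_m>\sqrt n/\delta$ contributes $O(\delta zn^{-3/2})$, because the first half has probability at most $\delta R(x')/\sqrt n$ and the second at most $Cz/n$. Letting $\delta\downarrow0$, the Chapman--Kolmogorov equation gives
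\[
\Prob(\cE(x'))\sim h\,p_n^\dagger(R(x'),z)\sim hR(x')q.
\]
We have $\cE(x-2)\subset\cE$. To prove \eqref{eq:first}, it remains to show that $\Prob(\cE\setminus\cE(x))=o(q)$.

Put $\hat\eta_l=\eta_{n-l}-\eta_n$ and $\hat H_l=z+1+\hat\eta_l+b_l$. On $\{H_n\in I\}$ we have $\hat H_l-1\le H_{n-l}\le\hat H_l$. On $\cE\setminus\cE(x)$, the first time $\hat\tau$ at which $z+\hat\eta_l<0$ is at most $n-m$. At that time $\hat H_{\hat\tau}\le1+b_{\hat\tau}$, and $\hat H$ stays nonnegative up to time $n-m$. By \eqref{eq:b1}, the probability of this is at most
\[
C\sum_{l\le n-m}\Prob(\hat\tau=l)\frac{2+b_l}{\sqrt{n-m-l+1}}\le C\Big(\frac{\log z}{\sqrt n}+\frac{\sqrt z\log z}{\sqrt n}+\frac{z\log n}n\Big)=o\Big(\frac z{\sqrt n}\Big).
\]
Here we bounded the total probability of $\{\hat\tau\le z\}$ by $1$, and used $\Prob(\hat\tau=l)\le Czl^{-3/2}$ for $l>z$. Given the last $n-m$ steps, the first $m$ steps must stay above the barrier and end in a prescribed interval of length $h$. By \eqref{eq:b2}, this gives a further factor $C(1+x)/n$. Thus \eqref{eq:first} holds.

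We turn to \eqref{eq:bad}. After a bad step $i\le m$, the probability of completing $\cE$ is at most $CqK_i$, by (i). Summing over such $i$ gives $Cq\,\E[K_1G(x,K_1)]$. If a step $i>m$ is bad and $\cE$ occurs, then $\hat H_l\geq0$ for $l\le n-i$ and $\hat H_{n-i}\le3K_i$. Given the steps $i,\dots,n$ and their marks, the first $i-1$ steps must end in a prescribed interval of length $h$, at height at most $K_i$. By \eqref{eq:b2}, this has probability at most $C(1+x)K_in^{-3/2}$. The sum over $i>m$ is therefore at most
\[
C(1+x)n^{-3/2}\,\E[K_1G(z+1,3K_1)]=(1+x)\,o(q).
\]

\smallskip\noindent\emph{Case (II).}
Write $\kappa=\kappa(\lambda)$. Let $\Prob^\lambda$ be the law under which each marked step is tilted by $e^{\lambda\eta_1-\kappa}$. The Fourier proof of Stone's theorem is uniform under $\Prob^\lambda$ as $\lambda\downarrow0$, since the characteristic function of a step and its first two derivatives converge uniformly. Changing the measure at $\tau=\tau_x$, where $\eta_\tau<0$, gives
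\[
\Prob^\lambda(\tau=\infty)=\E[1-e^{\lambda\eta_\tau-\kappa\tau}],\qquad\Prob^\lambda(j<\tau<\infty)\le\Prob(\tau>j).
\]
We have $\E[1-e^{\lambda\eta_\tau}]\sim\lambda R(x)$. By \eqref{eq:koz}, also $\E[1-e^{-\kappa\tau}]\sim R(x)\sqrt{2\kappa}/\sigma\sim\lambda R(x)$. The expectation of the product of these two integrands is $o(\lambda)$ by dominated convergence. Hence
\begin{equation}\label{eq:surv}
\Prob^\lambda(\tau_x=\infty)\sim2\lambda R(x),\qquad\Prob^\lambda(\tau_x>j)\le C(1+x)\big(\lambda+(1+j)^{-1/2}\big),
\end{equation}
the first for fixed $x$, the second for all $x$ by \eqref{eq:b1}. Apply the second bound to the first $j/2$ steps and the local bound to the others. For $j\le n$ and all $y$ we get
\begin{equation}\label{eq:loc}
\Prob^\lambda(\tau_x>j,\ \eta_j\in[y,y+1])\le C(1+x)\lambda\sqrt n/(1+j).
\end{equation}
On the event defining $\pi_j(x,I+v)$ we have $\eta_j\geq z+v-x+b_j$. Together with \eqref{eq:qII} and \eqref{eq:loc}, this yields
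\[
\pi_j(x,I+v)\le Cq(1+x)e^{\lambda(x-v)}e^{\lambda(b_n-b_j)}\frac n{1+j}.
\]
Since $n/(1+j)\le e^{2(b_n-b_j)/3}$, assertion (i) follows once $\lambda\le1/3$.

For bounded $x$, the density $\dd\Prob/\dd\Prob^\lambda$ on $\cE$ is $(1+o(1))e^{n\kappa-\lambda(z+b_n)}$. By \eqref{eq:qII}, it suffices to prove \eqref{eq:first} and \eqref{eq:bad} under $\Prob^\lambda$, with $q$ replaced by $q^\lambda=2\lambda(2\pi\sigma^2n)^{-1/2}$. We first note that
\begin{equation}\label{eq:K}
\E^\lambda[K_1;K_1>1/\lambda]\le e\,\E[K_1;K_1>1/\lambda]+\|K_1\|_2\,\big\|e^{\lambda\eta_1}\1_{\{\eta_1>1/\lambda\}}\big\|_2=o(\lambda),
\end{equation}
because $\E[K_1^2]$ and $\E[e^{\lambda_0\eta_1}]$ are finite. Let
\[
\mathcal B=\Big\{\max_{m\le i\le n}(\eta_n-\eta_i)\geq\tfrac23z\Big\}\cup\Big\{\max_{m<i\le n}K_i\geq\tfrac13z\Big\}.
\]
The $\Prob^\lambda$-mean of $\eta_n-\eta_m$ is $(\frac12+o(1))z$. Kolmogorov's inequality and \eqref{eq:K} therefore give $\Prob^\lambda(\mathcal B)\le Cn/z^2+o(n\lambda/z)\to0$. The event $\mathcal B$ depends only on the last $n-m$ steps, so \eqref{eq:loc} implies
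\begin{equation}\label{eq:B}
\Prob^\lambda(\mathcal B,\ \tau_x>m,\ H_n\in I)=(1+x)\,o(q^\lambda).
\end{equation}
On $\{H_n\in I\}\setminus\mathcal B$ we have $H_i>z/3$ for $m\le i\le n$, and no step $i>m$ is bad.

Choose an integer $l$ with $\lambda^{-2}\ll l\ll n$, and let $x'\in\{x-2,x\}$. By \eqref{eq:surv} and the bound on $\Prob^\lambda(l<\tau<\infty)$, we have $\Prob^\lambda(\tau_{x'}>l)\sim2\lambda R(x')$. Wald's second identity gives, for every $\delta>0$,
\[
\Prob^\lambda\big(|\eta_l-l\kappa'(\lambda)|>\delta\sqrt n,\ \tau_{x'}>l\big)\le\frac{C\,\E^\lambda[\tau_{x'}\wedge l]}{\delta^2n}=O\Big(\frac{\lambda l}n\Big)=o(\lambda).
\]
The local limit theorem for the remaining $n-l$ steps now yields
\[
\Prob^\lambda(\tau_{x'}>l,\ H_n\in I)\sim hR(x')q^\lambda.
\]
With $x'=x$, this is the upper bound in \eqref{eq:first}. For the lower bound, note that $\cE$ contains $\{\tau_{x-2}>m,H_n\in I\}\setminus\mathcal B$, and use \eqref{eq:B} together with
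\[
\Prob^\lambda(l<\tau_{x-2}\le m,\ H_n\in I)=O\big((ln)^{-1/2}\big)=o(q^\lambda).
\]

It remains to treat bad steps $i\le m$. After such a step, the $\Prob^\lambda$-probability of completing $\cE$ is at most $C(\lambda K_i\wedge1)/\sqrt n$, by \eqref{eq:loc} and the local bound. These steps thus contribute at most
\[
\frac C{\sqrt n}\,\E^\lambda\big[(\lambda K_1\wedge1)\,G^\lambda(x,3K_1)\big],\qquad G^\lambda(x,K)=\sum_j\Prob^\lambda(\tau_x>j,\ x+\eta_j\le K).
\]
The $j$-th term of $G^\lambda$ is at most $e^{\lambda K-j\kappa}$ times the same probability under $\Prob$. On $\{K_1\le1/\lambda\}$ we also have $e^{\lambda\eta_1}\le e$. This event therefore contributes at most $Cq^\lambda\,\E[K_1G(x,3K_1)]$.

For $K\geq1/\lambda$, use \eqref{eq:surv} for the terms with $j\le2\lambda K/\kappa\asymp K/\lambda$. Bound the other terms by $Ce^{-j\kappa/2}(1+x)j^{-1/2}$. This gives $G^\lambda(x,K)\le C(1+x)K$. By \eqref{eq:K}, the event $\{K_1>1/\lambda\}$ contributes $(1+x)\,o(q^\lambda)$. This proves \eqref{eq:bad}.
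\end{proof}

\subsection{From the random walk to the branching process}
Fix $t$ and $L$. The \emph{height} of a particle $u$ at time $t-j$ is $V_{t-j}(u)+L-b_t+b_j$. Thus $\G_t^L$ is the event that all heights are nonnegative. Under the many-to-one formula, the heights from time $t-n$ onwards evolve as $(H_i)$ with the barrier $b_n-b_{n-i}$.

\begin{proof}[Proof of Lemma \ref{lem:good}]
Let $n=\lfloor t\rfloor$ and $s=t-n$. Consider a particle with height $x\geq0$ at time $s$. By \eqref{eq:b1}, the expected number of its descendants that are the first in their line to have negative height is
\[
\sum_{i=1}^n\E[e^{\eta_i};T=i]\le C(1+x)e^{-x}\sum_{i=1}^n\Big(\frac{n+1}{(n+1-i)\,i}\Big)^{3/2}\le C(1+x)e^{-x}.
\]
For $x<0$ we use $1\le e^{-x}$. Summing over $\I_s$ by the many-to-one formula, with $x=\eta_s+L-b_t+b_n$, gives the first assertion. The second follows in the same way from \eqref{eq:b2}.
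\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lln}]
Passing to subsequences, it suffices to consider $y=y_t\in J_t$ such that $z=y+L-b_t$ falls under case (I) or case (II). We first take $\chi=\1_{[0,h)}$ with $h\le1$. Then $V_t(u)\in[y,y+h)$ means that the final height lies in $I=[z,z+h)$.

Fix an integer $k\geq1$, and put $n=\lfloor t\rfloor-k$ and $r=t-n\in[k,k+1)$. We have $q=q_n(z+b_n)\sim q_t(y)$. Call $u\in\I_r$ \emph{good} if all heights along its ancestral line up to time $r$ are nonnegative, and let $x_u$ be its height. For good $u$ put
\[
\Xi_u=\frac1q\sum_ve^{-V_t(v)},
\]
where $v$ runs over the descendants of $u$ in $\I_t$ whose ancestral heights are all nonnegative and whose final height lies in $I$. Let $\mathcal F_r$ be the history up to time $r$. Given $\mathcal F_r$, the $\Xi_u$ are independent, with means $e^{-V_r(u)}\pi_n(x_u,I)/q$. We claim that, for suitable marks,
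\begin{equation}\label{eq:second}
\E[\Xi_u(\Xi_u\wedge1)\mid\mathcal F_r]\le2e^{-V_r(u)}\pi_n^*(x_u,I)/q.
\end{equation}

Apply the spinal decomposition \cite[Chapter 4]{Shi} to the process started from $u$ and observed at unit time steps. The left side of \eqref{eq:second} equals $e^{-V_r(u)}q^{-1}\hat\E[\1_\cE(\Xi_u\wedge1)]$. Under $\hat\Prob$, the heights of the spine form the walk $(H_i)$, the reproduction laws along the spine are biased by $W_1$, and the other children start independent unbiased processes. By Lemma \ref{lem:walk}(i), a child of the spine with height $H\geq0$ contributes on average at most $Ce^L(1+H)e^{-(1-\lambda)H}$ to $\Xi_u$. This also bounds the contribution of the last spine particle (take $j=0$).

Let $\lambda_1=0$ in case (I), and fix $0<\lambda_1<\lambda_0\wedge\frac13$ in case (II). Put
\[
\Theta_i=\sum_{\Delta}(1+\Delta_+)\big(e^{-\Delta}+e^{-(1-\lambda_1)\Delta}\big),
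\]
where $\Delta$ runs over the displacements of all children of the spine in step $i$. For large $t$, on $\cE$, the conditional mean of $\Xi_u$ given the spine and its children is at most
\[
\sum_{i=1}^n\alpha_i,\qquad\alpha_i=C_0\Theta_ie^{-H_{i-1}/2},
\]
with $C_0$ independent of $t$ and $k$. Under the unbiased law, $\Theta_1$ is integrable. Hence $\hat\E[\log_+^2\Theta_1]=\E[W_1\log_+^2\Theta_1]<\infty$, by \eqref{eq:ab} and \eqref{eq:skel}. With independent standard exponential variables $\mathbf e_i$, the marks
\[
K_i=1+|\eta_i-\eta_{i-1}|+2\log_+(C_0\Theta_i)+2\mathbf e_i
\]
therefore have a finite second moment. Given the spine and its children, the steps are bad independently, step $i$ with probability at least $\alpha_i\wedge1$. Jensen's inequality and
\[
1\wedge\sum_i\alpha_i\le2\Big(1-\prod_i(1-\alpha_i\wedge1)\Big)
\]
now give \eqref{eq:second}.

Define
\[
\delta_{t,k}=\E\sum_{u\text{ good}}\Big(\Xi_u(\Xi_u\wedge1)+\big|\E[\Xi_u\mid\mathcal F_r]-hV_r(u)e^{-V_r(u)}\big|\Big).
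\]
Let $x=\eta_r+L-b_t+b_n$, and let $\mathcal A$ be the event that the path of $\eta$ up to time $r$ is good. By the many-to-one formula and \eqref{eq:second}, $\delta_{t,k}\le\E[e_t(x);\mathcal A]$, where
\[
e_t(x)=|\pi_n(x,I)/q-hx|+2\pi_n^*(x,I)/q+L+1
\]
for large $t$. By Lemma \ref{lem:walk}(i), $e_t(x)\le C_L(1+x)e^{\lambda_1x}$, which is uniformly integrable for fixed $k$. So Lemma \ref{lem:walk}(ii) gives
\[
\limsup_{t\to\infty}\delta_{t,k}\le\limsup_{t\to\infty}\E[2(1+x)\eps(x)+L+1;\mathcal A].
\]
On $\mathcal A$ we have $\eta_{r-i}+L\geq0$ for $i=0,\dots,k$. Hence $\Prob(\mathcal A)\le C_L/\sqrt k$ and $\E[x;\mathcal A]\le C_L$. Since $\eps$ is bounded and vanishes at infinity, $\lim_k\limsup_t\delta_{t,k}=0$.

Split $\Xi_u$ according to whether $\Xi_u\le1$. Use the conditional variance for the first part and the first moment for the second. This gives
\[
\E\Big|\sum_{u\text{ good}}\big(\Xi_u-hV_r(u)e^{-V_r(u)}\big)\Big|\le\sqrt{\delta_{t,k}}+3\delta_{t,k}.
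\]
On $\G_t^L$ every particle is good, and the sum equals $\W_t([y,y+h))/q-hD_r$. Further, $\E[|D_r-D|;\sup_{r'\geq L}|D_{r'}|\le L]\to0$ as $r\to\infty$ by bounded convergence. Letting $t\to\infty$ and then $k\to\infty$ proves the proposition for $\chi=\1_{[0,h)}$.

We have $q_t(y+v)\sim q_t(y)$ for bounded $v$, so the result extends to step functions with compact support. Sandwiching real and imaginary parts between step functions extends it to kernels with compact support. Finally, Lemma \ref{lem:walk}(i) with $j=n=\lfloor t\rfloor$ gives
\[
\E\big[\W_t([y+v,y+v+1));\G_t^L\big]\le C_L\,q_t(y)(1+|v|)e^{\lambda|v|},\qquad v\in\R.
\]
As $\lambda\to0$, the exponentially decaying tails of a general kernel are uniformly negligible.
\end{proof}

\end{document}
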